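# A short proof that the sign clusters of the Gaussian free field percolate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drewitz, Prévost and Rodriguez proved that the Gaussian free field on $\mathbb Z^d$, $d\ge3$, percolates above a positive level, and that it does so inside a thick slab. We prove the full statement without random interlacements, isomorphism theorems or sprinkled decoupling inequalities. The main step is two applications of Markov's inequality to a Gaussian exponential, at a single scale.

## 1. Introduction

Let $d\ge3$. Let $\varphi$ be the centred Gaussian field on $\mathbb Z^d$ whose covariance is the Green function $g$, normalised by $\sum_{z\sim x}(g(x,y)-g(z,y))=1_{x=y}$. Put $E^{\ge h}=\{x\in\mathbb Z^d:\varphi_x\ge h\}$. Let $h_*(d)$ be the infimum of the levels $h$ at which $E^{\ge h}$ almost surely has no infinite cluster.

**Theorem** ([DPR1, Theorem 1.1]). *For every $d\ge3$ there are $h_1>0$ and $L_0<\infty$ such that, almost surely, for all $h\le h_1$, the set $E^{\ge h}\cap(\mathbb Z^2\times[0,2L_0)^{d-2})$ has an infinite cluster. In particular $h_*(d)\ge h_1>0$.*

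**Previous work.** Bricmont, Lebowitz and Maes [BLM] proved $h_*\ge0$. Rodriguez and Sznitman [RS] proved $h_*>0$ for large $d$. The proof for all $d\ge3$ in [DPR1] uses:

- random interlacements on the cable system, and the isomorphism theorem of Sznitman and Lupu;
- a quantitative connectivity theorem for interlacements, and large deviations for their occupation times;
- sprinkled decoupling inequalities for both interlacements and the field;
- a renormalisation scheme with five families of events.

The sequel [DPR2] obtains stronger conclusions on more general graphs, again through interlacements. The sharpness theorem of [DGRS] describes the whole phase $h<h_*$, but does not locate $h_*$. I know of no earlier proof of the theorem that avoids interlacements.

**What is new.** The contribution is the proof, which uses none of the tools just listed. We take a large scale $L$, put $a=(\log L)^{-2}$, and work on the cable system.

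1. With high probability, a box of size of order $L$ contains a cluster of $\{\varphi\ge-a\}$ with at least $L^{d-1}$ vertices (§3).
2. With high probability, all such clusters are joined locally in $\{\varphi\ge-2a\}$ (§4).
3. The translates of any sufficiently likely local event percolate in a plane (§5).
4. Level $-2a$ on the cables can be traded for level $+a$ on the vertices (§6).

Steps 1 and 2 are the main novelty. They follow from one identity and one observation: if a cluster is explored inside a box and tested against a nonnegative function vanishing on the boundary of the box, then the uncontrolled boundary terms have a favourable sign. Step 3 uses hypercontractivity, so it needs neither monotone events nor a change of level between scales.

**Borrowed ideas.** Conditioning on an explored cluster goes back to [BLM]. On Lupu's cable system [Lu] it was developed by Lupu and Werner [LW] and by Ding and Wirth [DW]. Step 2 proves a localised, one-sided version of a connection formula in [LW]. Goswami and Pal [GP] compare volume with capacity on finite expanders, in the same spirit as Step 1. Decoupling by hypercontractivity comes from constructive field theory [GRS], and Muirhead [Mu] gives related bounds in terms of maximal correlation. Step 4 is the idea of [DPR1, §5], and is proved here in full.

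Apart from elementary facts about harmonic functions, Brownian bridges and planar duality, we quote three classical results: the order of the Green function, the strong Markov property of the field, and Nelson's inequality. Each is stated where it is used.

**Notation.** Constants $c,C\in(0,\infty)$ depend only on $d$. For a point, $|x|$ is the sup norm. For a set, $|A|$ is the number of vertices of $\mathbb Z^d$ in $A$.

## 2. An identity on the cable system

Let $\mathbb X\subset\mathbb R^d$ be the union of the unit segments joining neighbours of $\mathbb Z^d$. For an integer $r\ge1$, put
$$B_r=\{x\in\mathbb X:|x|\le r\},\qquad \partial B_r=\{x\in\mathbb X:|x|=r\}.$$
Extend $\varphi$ to $\mathbb X$ by joining its values along the edges with independent standard Brownian bridges. This gives a continuous centred Gaussian field [Lu]. Its covariance, still written $g$, is the linear interpolation of the Green function in each variable, plus the bridge covariance for two points on the same edge. The standard lattice estimate [LL, Theorem 4.3.1] therefore gives
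$$c(1+|x-y|)^{2-d}\le g(x,y)\le C(1+|x-y|)^{2-d},\qquad x,y\in\mathbb X.\tag{1}$$

### Potentials

For a continuous piecewise linear $f:\mathbb X\to\mathbb R$, define the *charge* $\mu_f(x)$ as minus the sum of the outgoing slopes of $f$ at $x$. The charge is nonnegative at a maximum and nonpositive at a minimum. We regard $\mu_f$ as a signed measure.

Call $f$ a *potential* if it tends to $0$ at infinity and $\mu_f$ has finite support. The potential with charge $\delta_y$ is $g(\cdot,y)$, so every potential satisfies $f=\sum_y\mu_f(y)g(\cdot,y)$. Writing $\langle\mu,v\rangle=\sum_x\mu(x)v(x)$, we have for potentials $f,v$
$$\langle\mu_f,v\rangle=\langle\mu_v,f\rangle=\operatorname{Cov}\big(\langle\mu_f,\varphi\rangle,\langle\mu_v,\varphi\rangle\big).$$
Put $\mathcal E(f)=\langle\mu_f,f\rangle$.

For a compact set $K$ with finitely many components, let $f^K$ be the harmonic extension of $f|_K$. That is, $f^K$ is the potential that equals $f$ on $K$ and has no charge off $K$. If $0\le f\le b$ on $K$, then $0\le f^K\le b$ everywhere.

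For a continuous function $\psi$, a box $D=B_r$ and $x\in D$, let $\mathcal C(x;\psi,D)$ be the component of $x$ in $\{\psi\ge0\}\cap D$. If $\psi_x<0$, set $\mathcal C(x;\psi,D)=\{x\}$.

We need three facts.

**(P1)** *A nonnegative potential $f$ has total charge $\mu_f(\mathbb X)\ge0$.*

Let $K$ be the support of $\mu_f$, and let $v$ be the harmonic extension of the constant $1$ from $K$. Then $\mu_v\ge0$, so $\mu_f(\mathbb X)=\langle\mu_f,v\rangle=\langle\mu_v,f\rangle\ge0$.

**(P2)** *For bounded $A$, the potential $V_A=\sum_{y\in A\cap\mathbb Z^d}g(\cdot,y)$ is at most $C|A|^{2/d}$. If a potential $f$ is at least $b\ge0$ on $A$, then $\mathcal E(f)\ge cb^2|A|^{1-2/d}$.*

By (1), the $k$-th largest term of $V_A(x)$ is at most $Ck^{2/d-1}$, which gives the first claim. The second follows by Cauchy–Schwarz:
$$(b|A|)^2\le\langle\mu_{V_A},f\rangle^2\le\mathcal E(V_A)\,\mathcal E(f)\le C|A|^{1+2/d}\mathcal E(f).$$

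**(P3)** *Let $f,F\ge0$ be potentials that agree on $\mathcal C=\mathcal C(x;\psi,D)$, with $f=0$ on $\partial D$. At every $y\in\mathcal C$ with $\psi_y>0$,*
$$\mu_F(y)=\mu_f(y)\ \text{ if }y\notin\partial D,\qquad\qquad\mu_F(y)\le0\ \text{ if }y\in\partial D.$$

In the first case $\mathcal C$ contains a neighbourhood of $y$. In the second case $F(y)=0$ is a minimum of $F$.

### The identity

For a potential $f$, define
$$Z(f)=\exp\big(-\langle\mu_f,\varphi\rangle-\tfrac12\mathcal E(f)\big).$$
For deterministic $f$ it has mean $1$. Let $K$ also be deterministic. The covariance of $\langle\mu_{f-f^K},\varphi\rangle$ with $\varphi_x$ is $(f-f^K)(x)$, which vanishes for $x\in K$. Hence $Z(f)=Z(f^K)Z(f-f^K)$, where the first factor is a function of $\varphi|_K$ and the second is independent of $\varphi|_K$. With $\mathcal F_K=\sigma(K,\varphi|_K)$, this gives
$$\mathbb E[Z(f)\mid\mathcal F_K]=Z(f^K).\tag{2}$$

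A random compact set $K$ with finitely many components is a *stopping set* if $\{K\subset O\}\in\sigma(\varphi|_O)$ for every open $O$. The strong Markov property says that, given $\mathcal F_K$, the field has the same conditional law as if $K$ were deterministic: it is the harmonic extension of $\varphi|_K$ plus a free field vanishing on $K$. See [Ro, Chapter 2, §2.4], and [Lu, §3] or [Sz, §1] for the cable system.

Thus **(2) holds for every stopping set $K$ and every $\mathcal F_K$-measurable potential $f$.**

Our stopping sets are finite unions of clusters $\mathcal C(x;\varphi+v,D)$, with $x$, $v$ and $D$ deterministic. Whether such a cluster stays in $O$ is decided by exploring it inside $O$.

### Parameters

By (1), we can fix an integer $R=R(d)\ge4$ such that, for all $L\ge1$,
$$g(x,z)\le\tfrac12\,g(x,y)\qquad\text{for }x,y\in B_{3L},\ z\in\partial B_{RL}.\tag{3}$$
For a large integer $L$, put
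$$M=\log L,\qquad a=(\log L)^{-2}.$$
Call a set $A$ *big* if $|A|\ge L^{d-1}$. Gaussian tails and a union bound give
$$\mathbb P\big[\,|\varphi|\le M\text{ at all vertices and edge midpoints of }B_{(R+1)L}\big]\to1\quad\text{as }L\to\infty.\tag{4}$$

## 3. A big cluster exists

**Lemma 1.** *With probability tending to $1$ as $L\to\infty$, the set $\{\varphi\ge-a\}\cap B_{2L}$ has a big component.*

We explore clusters above the curved level $-f$, where $f$ is a bump of height $a$. Stopping after $n$ vertices costs energy of order at least $a^2n^{1-2/d}$. The only compensation comes from the curvature of $f$, and is at most of order $aMn/L^2$.

*Proof.* **The bump.** For $k\in\mathbb Z$, let
$$w(k)=\begin{cases}1,&|k|\le L,\\ \tfrac12\big(1-\cos(\pi k/L)\big),&L\le|k|\le2L,\\0,&|k|\ge2L.\end{cases}$$
With $\lambda=2-2\cos(\pi/L)\le\pi^2/L^2$, we have
$$2w(k)-w(k-1)-w(k+1)\le\lambda\big(w(k)-\tfrac12\big)\qquad\text{for }|k|<2L.$$
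Indeed, the left side is $0$ for $|k|<L$ and $\lambda/4$ for $|k|=L$, and equality holds for $L<|k|<2L$.

Define $f(x)=a\prod_{i=1}^dw(x_i)$ on vertices, and extend it linearly along edges. Then $0\le f\le a$, with $f=a$ on $B_L$ and $f=0$ on $\partial B_{2L}$. The charge of $f$ can be positive only at a vertex $x$ with $f(x)>0$, and there
$$\mu_f(x)\le\lambda f(x)\sum_{i=1}^d\Big(1-\frac1{2w(x_i)}\Big).$$
The right side is at most $d\lambda a$, and is nonpositive if some $w(x_i)\le1/(2d)$. Therefore
$$\mu_f\le CaL^{-2}\,1_W,\qquad\text{where }W=\{x\in\mathbb Z^d:f(x)\ge(2d)^{-d}a\}.\tag{5}$$

**The exploration.** Fix a set $A$ of $\lceil\sqrt L\,\rceil$ vertices of $B_L$, and put
$$\psi=\varphi+f,\qquad K=\bigcup_{x\in A}\mathcal C(x;\psi,B_{2L}),\qquad F=f^K,\qquad n=|K\cap W|.$$
Then $n\ge|A|\ge\sqrt L$, and $\mathbb EZ(F)=1$ by (2). Since $\mu_F$ is carried by $K$, where $\varphi=\psi-F$,
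$$\log Z(F)=\tfrac12\mathcal E(F)-\langle\mu_F,\psi\rangle.$$

Every $y\in K$ satisfies $\mu_F(y)\psi_y\le\mu_f(y)^+\psi_y^+$. If $\psi_y>0$, this follows from (P3). If $\psi_y=0$, it is trivial. If $\psi_y<0$, then $y\in A$, so $F(y)=a$ is a maximum of $F$ and $\mu_F(y)\ge0$.

Hence, on the event in (4), the bounds (P2) and (5) give
$$\log Z(F)\ge ca^2n^{1-2/d}-CaML^{-2}n=a\,n^{1-2/d}\big(ca-CML^{-2}n^{2/d}\big).$$

Suppose in addition that $\{\varphi\ge-a\}\cap B_{2L}$ has no big component. Since $f\le a$, none of the clusters forming $K$ is big, so $n\le2L^{d-1/2}$. Then $ML^{-2}n^{2/d}\le2ML^{-1/d}=o(a)$. Also $n^{1-2/d}\ge L^{1/6}$. For large $L$ we obtain $\log Z(F)\ge ca^2L^{1/6}$.

By Markov's inequality, this has probability at most $\exp(-ca^2L^{1/6})$, which tends to $0$. Together with (4), this proves the lemma. ∎

## 4. Big clusters merge

**Lemma 2.** *With probability tending to $1$ as $L\to\infty$, all big components of $\{\varphi\ge-a\}\cap B_{3L}$ lie in one component of $\{\varphi\ge-2a\}\cap B_{RL}$.*

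*Proof.* Put $D=B_{RL}$ and $\psi=\varphi+2a$. Fix vertices $x,y\in B_{3L}$, and let
$$S=\mathcal C(x;\varphi+a,B_{3L}),\qquad T=\mathcal C(y;\varphi+a,B_{3L}),\qquad S'=\mathcal C(x;\psi,D)\supset S.$$
Let $H$ be the event that $S$ and $T$ are big and $S'\cap T=\emptyset$. There are at most $CL^{2d}$ pairs $(x,y)$, so it suffices to prove
$$\mathbb P[H]\le\exp(-ca^2L^{1/3}).\tag{6}$$

We use two potentials, both with values in $[0,1]$.

- When $S\cap T=\emptyset$, let $u$ equal $1$ on $T$ and $0$ on $S\cup\partial D$, with no charge elsewhere. Then $\mu_u\ge0$ on $T$ and $\mu_u\le0$ off $T$. Put $\kappa=-\mu_u(S)\ge0$.
- On $H$, let $F$ equal $u$ on $S'$ and $0$ on $T$, with no charge elsewhere. Then $\mu_F\le0$ on $T$. Put $\tau=-\mu_F(T)\ge0$.

The following three claims imply (6) by Markov's inequality.

**(a) $\mathbb E[Z(aF)1_H]\le1$.**

For $N\ge1$, let $f_N=\min\big(u,\,N\operatorname{dist}(\cdot,T)\big)$, where $\operatorname{dist}$ is the path distance in $\mathbb X$. Set $f_N=0$ if $S\cap T\ne\emptyset$. This potential vanishes on the stopping set $S\cup T$, and is determined by $(S,T)$. The pair $(S,T)$ is measurable with respect to both $\mathcal F_{S\cup T}$ and $\mathcal F_{S'\cup T}$. Applying (2) to these two stopping sets gives
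$$\mathbb EZ\big(af_N^{S'\cup T}\big)=\mathbb EZ(af_N)=\mathbb EZ\big(af_N^{S\cup T}\big)=Z(0)=1.$$
On $H$, the compact sets $S'$ and $T$ are at positive distance, so $f_N^{S'\cup T}=F$ for all large $N$. Fatou's lemma gives (a).

**(b) On $H$, $\log Z(aF)\ge a^2\kappa$.**

We have $\psi\ge0$ on $S'$ and $\psi\ge a$ on $S\cup T$. By (P3), $\mu_F\le0$ at every point of $S'$ where $\psi>0$, and $\mu_F=\mu_u$ on $S$. Using (P1) for the first inequality,
$$\langle\mu_F,\varphi\rangle\le\langle\mu_F,\psi\rangle\le a\mu_F(S)+a\mu_F(T)=-a(\kappa+\tau).$$
Next, $F=u-1_T$ on the support of $\mu_F$, so
$$\mathcal E(F)=\langle\mu_F,u\rangle+\tau=\langle\mu_u,F\rangle+\tau\le\tau.$$
The last step uses $F=0$ on $T$ and $\mu_u\le0\le F$ off $T$. Thus $\log Z(aF)\ge a^2(\kappa+\tau)-a^2\tau/2\ge a^2\kappa$.

**(c) On $H$, $\kappa\ge cL^{1/3}$.**

Let $m=\min_TV_S$, so that $m\ge c|S|L^{2-d}$ by (1). By (3), $V_S\le m/2$ on $\partial D$. By (P1), $-\mu_u(\partial D)\le\mu_u(T)=\mathcal E(u)$. Since $u=0$ on $S$, splitting $\mu_u$ over $T$, $\partial D$ and $S$ gives
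$$0=\langle\mu_{V_S},u\rangle=\langle\mu_u,V_S\rangle\ge m\,\mathcal E(u)-\frac m2\,\mathcal E(u)-\kappa\max V_S.$$
By (P2), $\max V_S\le C|S|^{2/d}$ and $\mathcal E(u)\ge c|T|^{1-2/d}$. As $S$ and $T$ are big,
$$\kappa\ge cL^{2-d}\big(|S||T|\big)^{1-2/d}\ge cL^{(d-2)^2/d}\ge cL^{1/3}.\qquad∎$$

## 5. Likely local events percolate in a plane

We use Nelson's hypercontractive inequality [Ne] in its two-function form; see also [CDP, Theorem 1].

> Let $X,Y$ be jointly Gaussian vectors. Suppose that the correlation between any linear function of $X$ and any linear function of $Y$ is at most $\rho$. Then $\mathbb E[\alpha(X)\beta(Y)]\le\|\alpha(X)\|_{1+\rho}\|\beta(Y)\|_{1+\rho}$ for all measurable $\alpha,\beta\ge0$.

Identify $\mathbb Z^2$ with $\mathbb Z^2\times\{0\}^{d-2}$.

**Lemma 3.** *There is $\varepsilon=\varepsilon(d)>0$ such that the following holds for every integer $L\ge1$. Let $G$ be an event determined by the field on $B_{(R+1)L}$, with $\mathbb P[G]\ge1-\varepsilon$. Call $z\in\mathbb Z^2$ good if $\varphi(Lz+\cdot)\in G$, and bad otherwise. Then almost surely there is an infinite self-avoiding nearest-neighbour path of good sites.*

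*Proof.* **Decoupling.** We first find $\Lambda=\Lambda(d)\ge3$ such that
$$\mathbb P[H\cap H']\le\big(\mathbb P[H]\,\mathbb P[H']\big)^{3/4}\tag{7}$$
whenever $H$ and $H'$ are determined by the field on $x+B_r$ and $x'+B_r$, for vertices $x,x'$ with $|x-x'|\ge\Lambda r$.

Let $U,U'$ be the vertex sets of these boxes. Simple random walk from $y\in U$ hits $U'$ with probability at most $g(y,x')/\min_{U'}g(\cdot,x')$. By (1), this is at most $1/3$ if $\Lambda$ is large. The same holds with $U$ and $U'$ exchanged.

Let $\Pi,\Pi'$ be the orthogonal projections in $L^2(\mathbb P)$ onto the linear spans of $\varphi|_U$ and $\varphi|_{U'}$. The coefficients of $\Pi'\varphi_y$ are given by the hitting distribution of $U'$ from $y$, and likewise for $\Pi$. Thus, on the span of $\varphi|_U$, the self-adjoint operator $\Pi\Pi'$ has a nonnegative matrix with row sums at most $1/9$. Its eigenvalues are therefore at most $1/9$, and
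$$\|\Pi'\xi\|_2^2=\mathbb E[\xi\,\Pi\Pi'\xi]\le\tfrac19\|\xi\|_2^2$$
for all $\xi$ in that span. So Nelson's inequality applies to $\varphi|_U$ and $\varphi|_{U'}$ with $\rho=1/3$.

Take $\alpha=\mathbb P[H\mid\varphi|_U]$ and $\beta=\mathbb P[H'\mid\varphi|_{U'}]$. Independence of the bridges gives $\mathbb P[H\cap H']=\mathbb E[\alpha\beta]$. Since $\alpha,\beta\le1$, we get (7).

**Peierls argument.** Fix an integer $\ell\ge\Lambda(R+3)$ and put $r_n=\ell^n$. A $*$-path in $\mathbb Z^2$ is a path whose steps have sup norm $1$. Let $H_n(z)$ be the event that a $*$-path of bad sites joins the spheres of radii $r_n$ and $2r_n$ around $z$. This event is determined by the field on $Lz+B_{(R+3)r_nL}$, and its probability $p_n$ does not depend on $z$. It occurs whenever a bad $*$-path of diameter at least $4r_n$ comes within distance $r_n$ of $z$.

Hence $H_{n+1}(0)$ implies $H_n(z)\cap H_n(z')$ for some $z,z'\in r_n\mathbb Z^2$ with $|z|=r_{n+1}$ and $|z'|=2r_{n+1}$. There are $8\ell\cdot16\ell$ such pairs, and (7) applies to each. So
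$$p_{n+1}\le128\,\ell^2p_n^{3/2},\qquad p_0\le8\varepsilon.$$
Choose $\varepsilon$ with $128\,\ell^2\sqrt{8\varepsilon}\le1/2$. Then $p_n\le8\varepsilon\,2^{-n}$ by induction.

A bad $*$-circuit surrounding the origin, with diameter in $[4r_n,4r_{n+1})$, forces $H_n(z)$ for one of the $(8\ell+1)^2$ points $z\in r_n\mathbb Z^2$ with $|z|\le4r_{n+1}$. By Borel–Cantelli, almost surely only finitely many bad $*$-circuits surround the origin. If all good clusters were finite, planar duality would give a bad $*$-circuit around every box. So some good cluster is infinite. ∎

## 6. From level $-2a$ to level $a$

Let $\mathcal M$ be the $\sigma$-field generated by the values of $\varphi$ at all edge midpoints. The midpoints cut $\mathbb X$ into stars, each consisting of a vertex and its $2d$ half-edges. By the Markov property, the fields on different stars are independent given $\mathcal M$.

Call a vertex *open* if both of the following hold:

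- $|\varphi|\le M$ at its $2d$ adjacent midpoints;
- $\varphi\ge-2a$ along at least one of its $2d$ closed half-edges.

**Lemma 4.** *For large $L$ and every vertex $x$, almost surely*
$$\mathbb P[x\text{ is open}\mid\mathcal M]\le\mathbb P[\varphi_x\ge a\mid\mathcal M].$$

*Proof.* Let $\psi=\varphi+2a$, and let $\beta_1,\dots,\beta_{2d}$ be its values at the midpoints adjacent to $x$. We may assume that $|\varphi|\le M$ at these midpoints, since otherwise the left side is $0$. Then $|\beta_i|\le2M$.

Given $\mathcal M$, the variable $\psi_x$ has a density $q(t)$ proportional to $\exp(-\sum_i(t-\beta_i)^2)$. Given also $\psi_x=t>0$, the half-edges carry independent Brownian bridges of duration $1/2$ from $t$ to $\beta_i$. By the reflection principle, they all go below $0$ with probability $\exp(-4t\sum_i\beta_i^+)$.

For $0<t\le4a$, both this probability and the ratio $q(t)/q(0)$ lie between $e^{-CaM}$ and $e^{CaM}$. Since $aM\to0$, for large $L$ we get
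$$\begin{aligned}\mathbb P[\psi_x\ge0,\ x\text{ is not open}\mid\mathcal M]&\ge4a\,q(0)e^{-2CaM}\\&\ge3a\,q(0)e^{CaM}\\&\ge\mathbb P[0\le\psi_x<3a\mid\mathcal M].\end{aligned}$$
Subtract both ends from $\mathbb P[\psi_x\ge0\mid\mathcal M]$. An open vertex has $\psi_x\ge0$, and $\psi_x\ge3a$ means $\varphi_x\ge a$, so the lemma follows. ∎

**Proof of the theorem.** Let $G$ be the intersection of the events in (4), Lemma 1 and Lemma 2. Fix $L$ so large that $\mathbb P[G]\ge1-\varepsilon$ and Lemma 4 holds. This fixes $a>0$. By Lemma 3, there is almost surely an infinite self-avoiding path $z_0,z_1,\dots$ of good sites.

For each $i$, choose a big component $A_i$ of $\{\varphi\ge-a\}\cap(Lz_i+B_{2L})$. Both $A_i$ and $A_{i+1}$ lie in big components of $\{\varphi\ge-a\}\cap(Lz_i+B_{3L})$. Since $z_i$ is good, they are joined in $\{\varphi\ge-2a\}\cap(Lz_i+B_{RL})$.

Thus $\{\varphi\ge-2a\}\cap\bigcup_i(Lz_i+B_{RL})$ has an unbounded component. It contains an infinite self-avoiding lattice path together with its edges. By the midpoint bound in $G$, every vertex of this path is open. So the open vertices almost surely have an infinite cluster in the slab
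$$\Sigma=\mathbb Z^2\times[-RL,RL]^{d-2}.$$

Given $\mathcal M$, the open vertices form an independent site percolation, and so does $E^{\ge a}$. By Lemma 4, the second stochastically dominates the first. Hence $E^{\ge a}\cap\Sigma$ almost surely has an infinite cluster.

By translation invariance and monotonicity in $h$, the theorem holds with $h_1=a$ and $L_0=RL+1$. ∎
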